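# The reflected and twisted Kanade–Russell identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia recently proved the five modulo 9 Kanade–Russell identities and their Nahm-sum duals, and Mizuno independently proved the three symmetric cases. We extend the dual identities to sums built from an arbitrary solution of the Rogers–Ramanujan recurrence. From this we prove all ten modulo 45 conjectures of Warnaar and of Uncu and Zudilin. We also prove Hickerson's four conjectures, evaluate their reflections, and find new Kanade–Russell identities in which the summand is twisted by a cube root of unity.

## 1. Introduction

We take $0<q<1$; the $q$-series identities extend by analytic continuation. We use standard $q$-Pochhammer notation and put $J_m=(q^m;q^m)_\infty$ and $\omega=e^{2\pi i/3}$. Every identity involving $\omega$ has a conjugate version, which we do not repeat. Let

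$$G(q)=\frac1{(q,q^4;q^5)_\infty},\qquad H(q)=\frac1{(q^2,q^3;q^5)_\infty},$$

$$F(x,y)=\sum_{r,s\ge0}\frac{q^{r^2+3rs+3s^2}x^ry^s}{(q;q)_r(q^3;q^3)_s},\qquad N(x,y)=\sum_{r,s\ge0}\frac{q^{r^2-3rs+3s^2}x^ry^s}{(q;q)_r(q^3;q^3)_s},$$

and write $S(a,b)=F(q^a,q^b)$.

### Known results

Kanade and Russell [KR] conjectured four partition identities modulo 9, and Russell added a fifth. In the double-sum forms of [Ku, UZ] they read

$$\begin{aligned}
S(0,0)&=P_1:=1/(q,q^3,q^6,q^8;q^9)_\infty,\\
S(1,3)&=P_2:=1/(q^2,q^3,q^6,q^7;q^9)_\infty,\\
S(2,3)&=P_3:=1/(q^3,q^4,q^5,q^6;q^9)_\infty,\\
S(1,2)&=P_4:=1/(q^2,q^3,q^5,q^8;q^9)_\infty,\\
S(1,4)+qS(2,4)&=P_5:=1/(q,q^4,q^6,q^7;q^9)_\infty.
\end{aligned}\tag{1}$$

Xia [X] proved all five, and Mizuno [M] independently proved the first three. Both proved the dual identities conjectured by Wang and Wang:

$$\big(N(1,1),N(q^{-1},q^3),N(q,1)\big)=\mathbf n:=\big(P_1^2+qP_2P_3,\ P_2^2+P_1P_3,\ P_1P_2-qP_3^2\big).\tag{2}$$

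Xia also evaluated $N(1,q)$, which settled a conjecture of Li and Wang, and $N(1,q^2)+q^2N(q^{-2},q^5)$.

Two further groups of conjectures are not proved in those papers or, to my knowledge, elsewhere:

* Ten identities modulo 45 arise by applying $q\mapsto1/q$ to finite versions of (1). Two were conjectured by Warnaar and eight by Uncu and Zudilin; see [UZ, §4].
* Hickerson conjectured four complex companions of (1). Konenkov [Ko] records them and studies their reflections.

### New results

Let $f=(f_a)_{a\in\mathbb Z}$ be any solution of $f_a=f_{a+1}+q^{a+1}f_{a+2}$, and put

$$R_f(a,b)=\sum_{s\ge0}\frac{q^{3s^2+bs}}{(q^3;q^3)_s}\,f_{a-3s}.$$

Define three linear forms in the free initial values $f_0,f_1$:

$$K=f_0G(q^9)+q^2f_1H(q^9),\qquad W=f_1G(q)-f_0H(q),$$

$$K_\omega=\frac{(\omega q;\omega q)_\infty}{J_3}\big(f_0H(\omega q)-\omega f_1G(\omega q)\big).$$

**Theorem 1.** For every solution $f$ the following hold.

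(a) $R_f(0,1)=P_4K$ and $R_f(0,2)+q^2R_f(-2,5)=P_5K$.

(b) With $\mathbf v=(qP_2P_3,\ P_1P_3,\ P_1P_2)$,

$$\big(R_f(0,0),R_f(-1,3),R_f(1,0)\big)=\frac{J_1J_9}{J_3^2}K\,\mathbf n+\frac{J_1^2}{J_3^2}W\,\mathbf v.$$

(c) We have

$$\begin{aligned}
qR_f(-2,4)-\omega R_f(1,1)&=(\bar\omega q,\omega q^3;q^3)_\infty K_\omega,\\
R_f(0,2)-\omega R_f(1,-1)&=(\omega q^2,\bar\omega q^3;q^3)_\infty K_\omega.
\end{aligned}$$

The five known dual identities are (a) and (b) for the single solution $f_a=F(q^a,0)$, for which $R_f(a,b)=N(q^a,q^b)$.

Let $g$ and $h$ be the solutions with $(g_0,g_1)=(1,0)$ and $(h_0,h_1)=(0,1)$. By (9) below, for $a\le1$,

$$R_g(a,b)=\sum_{r,s\ge0}\frac{q^{r^2-3rs+3s^2+ar+bs}}{(q^3;q^3)_s}{3s-a-r\brack r}_q.$$

The same formula gives $R_h(a,b)$ if the upper entry is replaced by $3s-a-r-1$, with $1$ added when $a=1$. These are the reflected sums of [UZ]. Following that paper, put

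$$\langle c_1,c_2,c_3,c_4\rangle=\frac{J_{45}}{J_3\prod_{i=1}^4(q^{c_i},q^{45-c_i};q^{45})_\infty}.$$

**Theorem 2.** All ten conjectures of Warnaar and Uncu–Zudilin are true. Four of them are Theorem 1(a) for $f=g,h$. The other six, each in both conjectured forms, are

$$\begin{aligned}
Z_1:=q^{-1}R_h(0,0)&=\langle1,8,13,20\rangle-q\langle4,7,13,20\rangle+q^5\langle7,16,17,20\rangle\\
&=\langle2,8,11,20\rangle+q^3\langle2,14,20,22\rangle-q^8\langle17,19,20,22\rangle,\\
Z_2:=R_g(-1,3)&=\langle2,5,16,19\rangle-q^2\langle5,8,14,19\rangle+q^2\langle5,11,13,14\rangle\\
&=q^{-4}\langle1,4,5,17\rangle-q^{-4}\langle1,5,7,11\rangle-q\langle4,5,16,22\rangle,\\
Z_4:=R_h(1,0)&=\langle4,7,10,13\rangle-q^4\langle7,10,16,17\rangle-q^7\langle10,17,19,22\rangle\\
&=q^{-1}\langle1,8,10,13\rangle-q^{-1}\langle2,8,10,11\rangle-q^2\langle2,10,14,22\rangle,\\
Z_8:=R_g(0,0)&=\langle1,7,11,20\rangle+q^6\langle11,13,14,20\rangle-q^6\langle8,14,19,20\rangle\\
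&=\langle1,4,17,20\rangle-q^4\langle2,16,19,20\rangle-q^5\langle4,16,20,22\rangle,\\
Z_{16}:=R_h(-1,3)&=\langle2,5,14,22\rangle-q^2\langle5,7,16,17\rangle-q^5\langle5,17,19,22\rangle\\
&=q^{-3}\langle1,5,8,13\rangle-q^{-3}\langle2,5,8,11\rangle-q^{-2}\langle4,5,7,13\rangle,\\
Z_{32}:=q^{-2}R_g(1,0)&=q^{-4}\langle1,4,10,17\rangle-q^{-4}\langle1,7,10,11\rangle-q^2\langle10,11,13,14\rangle\\
&=\langle2,10,16,19\rangle+q\langle4,10,16,22\rangle-q^2\langle8,10,14,19\rangle.
\end{aligned}$$

The next theorem enlarges the list (1) itself. Put $S_\omega(a,b)=F(\omega q^a,q^b)$ and $p=q^{1/3}$.

**Theorem 3.** Hickerson's conjectures are true:

$$S(1,1)-\omega qS(2,4)=\frac1{(q,q^2,\bar\omega q,\omega q^3;q^3)_\infty},\tag{3}$$

$$S(0,-1)+\omega q^2S(3,5)=\frac1{(q,q^2,\omega q^2,\bar\omega q^3;q^3)_\infty}.\tag{4}$$

Moreover,

$$S_\omega(0,0)+pS_\omega(1,3)-\bar\omega p^2S_\omega(2,3)=\frac{(q,q^2;q^3)_\infty}{(p,\omega p^2;q)_\infty},\tag{5}$$

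$$S_\omega(1,1)-\bar\omega qS_\omega(2,4)=\frac1{(q;q^3)_\infty(\omega q;q)_\infty},\tag{6}$$

$$S_\omega(0,2)-\omega q^2S_\omega(3,5)=\frac1{(q^2;q^3)_\infty(\omega q;q)_\infty},\tag{7}$$

$$N(\omega,1)-pN(\omega q,1)+\bar\omega p^2N(\omega q^{-1},q^3)=(q,q^2;q^3)_\infty(p,\omega p^2;q)_\infty.\tag{8}$$

I know of no earlier appearance of (5)–(8), even as conjectures. They come from an identity with a free parameter, Theorem 6.

Hickerson writes (4) in terms of $S(0,-1)+\bar\omega S(0,2)$, which is $-\omega$ times our left side. The arXiv version of [Ko] omits this minus sign, as the constant term shows. Theorem 1(c) is the reflected counterpart of (3) and (4). For example, Konenkov's limits $F_1$ and $G_1$ are $R_g(1,-1)$ and $qR_g(0,2)$. He conjectured products for some such combinations; I have not compared (c) with their printed form.

From [X] we use (1), (2) and the theorem recalled in §3. Our own calculations can all be checked by hand.

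## 2. Three linear relations

In this section $x\ne0$ is arbitrary and $f_a=f_{a+1}+q^{a+1}xf_{a+2}$. Induction with the $q$-Pascal rule gives, for $L\ge0$,

$$f_{-L}=\sum_{j\ge0}q^{j^2-Lj}x^j\left(f_0{L-j\brack j}_q+xf_1{L-1-j\brack j}_q\right).\tag{9}$$

Reversing the order of summation and using dominated convergence, we obtain

$$\begin{aligned}
\ell_0(f)&:=\lim_{n\to\infty}q^{n^2}x^{-n}f_{-2n}=f_0\sum_{i\ge0}\frac{q^{i^2}x^{-i}}{(q;q)_{2i}}+f_1\sum_{i\ge0}\frac{q^{(i+1)^2}x^{-i}}{(q;q)_{2i+1}},\\
\ell_1(f)&:=\lim_{n\to\infty}q^{n^2+n}x^{-n}f_{-2n-1}=f_0\sum_{i\ge0}\frac{q^{i^2+i}x^{-i}}{(q;q)_{2i+1}}+xf_1\sum_{i\ge0}\frac{q^{i^2+i}x^{-i}}{(q;q)_{2i}}.
\end{aligned}\tag{10}$$

In particular,

$$\rho_a(y)=\sum_{s\ge0}\frac{q^{3s^2}y^s}{(q^3;q^3)_s}f_{a-3s}$$

is entire in $y$. Put $\mathbf r=(r_1,r_2,r_3)=(\rho_0(y),\rho_{-1}(q^3y),\rho_1(y))$ and

$$\Theta_f(y)=\frac1{J_3}\sum_{n\in\mathbb Z}\Big(\ell_0(f)\,q^{3n^2}x^{3n}y^{2n}+\ell_1(f)\,q^{3n^2+3n+1}x^{3n+1}y^{2n+1}\Big).$$

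Given a base point $(X,Y)$, write $[a,b]=F(q^aX,q^bY)$. Index shifts give the contiguous relations

$$\begin{aligned}
[a,b]-[a+1,b]&=q^{a+1}X[a+2,b+3],\\
[a,b]-[a,b+3]&=q^{b+3}Y[a+3,b+6].
\end{aligned}\tag{11}$$

**Proposition 4.** For all $x,y\ne0$ and every $f$:

| | base point $(X,Y)$ | row $\mathbf u$ | value of $\mathbf u\cdot\mathbf r$ |
|---|---|---|---|
| I | $(xy,\ y)$ | $(-[2,3],\ [0,0],\ -x[1,3])$ | $0$ |
| II | $(x,\ x^3y)$ | $(-[1,3],\ qxy[2,3],\ [0,0])$ | $f_1F(x,0)-f_0F(qx,0)$ |
| III | $(x^{-2}y^{-1},\ x^{-3}y^{-2})$ | $([0,0],\ \frac qx[1,3],\ \frac q{xy}[2,3])$ | $\Theta_f(y)$ |

For $x=1$ and $y=q^{3n}$, rows I and II are Xia's row-vector certificates [X, §7]. For $x=y=1$ and $f_a=F(q^a,0)$, relation III becomes Mizuno's cubic norm identity [M]. We need III for arbitrary $f$ and at other points.

*Proof.* We have

$$\rho_a(y)-\rho_{a+1}(y)=q^{a+1}x\rho_{a+2}(q^{-3}y),\qquad \rho_a(y)-\rho_a(q^3y)=q^3y\rho_{a-3}(q^6y).\tag{12}$$

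Let a prime denote $y\mapsto q^3y$. Then (12) gives

$$r_1=r_3+r_1'-r_3'+qxy\,r_2,\qquad r_2=r_1'+xr_3,\qquad r_3=q^2xy\,r_1'+q^3y\,r_2'+r_3'.$$

For any row $\mathbf u$, set $\xi=u_2+qxyu_1$, $\zeta=u_1+u_3+x\xi$ and $\eta=u_1+\xi+q^2xy\zeta$. Then

$$\mathbf u\cdot\mathbf r=\eta\,r_1'+q^3y\zeta\,r_2'+(\zeta-u_1)r_3'.$$

By (11), our three rows give:

* I: $\xi=[1,0]$, $\ \zeta=u_1+q^3X[4,6]=-[3,3]$, $\ \eta=[2,0]-[2,3]=q^3Y[5,6]$.
* II: $\xi=-q^3x^2y[3,6]$, $\ \zeta=u_1+[0,3]=qx[2,6]$, $\ \eta=u_1+q^6Y[4,9]=-[1,6]$.
* III: $\xi=qxy[-1,0]$, $\ \zeta=u_1+\frac qX[-1,-3]=\frac qX[-2,-3]$, $\ \eta=u_1+\frac{q^3}Y[-3,-3]=\frac{q^3}Y[-3,-6]$.

Hence $\Pi(y)=\mathbf u\cdot\mathbf r$ satisfies $\Pi(y)=\lambda\Pi(q^3y)$, with $\lambda=-q^3y$, $1$ and $q^3x^3y^2$ respectively. In the first two cases $\Pi$ is entire. It is therefore zero in case I, and equal to its value at $y=0$ in case II.

In case III the Laurent coefficients $c_k$ of $\Pi$ satisfy

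$$c_{2n}=c_0q^{3n^2}x^{3n},\qquad c_{2n+1}=c_1q^{3n^2+3n}x^{3n}.$$

Put $b_k=q^{3k^2/4}|x|^{3k/2}$. By (10), the coefficient of $y^k$ is $O(b_k)$ in $r_1$, and $O(q^{3k/2}b_k)$ in $r_2$ and $r_3$. The entries of row III are entire functions of $1/y$, and $u_1$ has constant term $1$. Since $b_{k+j}/b_k\le(q^{k}|x|)^{3j/2}$ for $j\ge0$, it follows that

$$c_k=\frac{q^{3k^2}f_{-3k}}{(q^3;q^3)_k}+o(b_k)\qquad(k\to+\infty).$$

Now (10) gives $c_0=\ell_0(f)/J_3$ and $c_1=qx\ell_1(f)/J_3$. ∎

Let $A$ denote the solution $A_a=F(q^ax,0)$, for which $\rho_a(y)=N(q^ax,y)$. Substituting $r=n+j$ in its defining sum gives

$$J_1\ell_0(A)=\sum_{j\in\mathbb Z}q^{j^2}x^j,\qquad J_1\ell_1(A)=\sum_{j\in\mathbb Z}q^{j^2-j}x^j.$$

Splitting by the parity of $s$, we find

$$J_1J_3\,\Theta_A(y)=\theta(x,y):=\sum_{r,s\in\mathbb Z}q^{r^2-3rs+3s^2}x^ry^s.\tag{13}$$

The cubic theta evaluations of [BBG] state that

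$$\theta(\omega,1)=\frac{J_1^3}{J_3},\qquad \theta(1,q)=\frac{3J_3^3}{J_1},\qquad \theta(1,1)=\frac{J_1^3+9qJ_9^3}{J_3}.\tag{14}$$

## 3. Hickerson's identities

We use two sets of abbreviations. The displayed formulas follow from (1) and (11).

*Case 1:* $\alpha=S(0,-1)$ and $\beta=-q^2S(3,5)$. Then

$$S(0,2)=\alpha+\beta,\quad S(-1,-1)=P_4+\alpha,\quad S(2,2)=P_4+\beta,\quad qS(2,5)=\alpha+\beta-P_4.$$

*Case 2:* $\alpha=S(1,1)$ and $\beta=qS(2,4)$. Then

$$S(0,1)=\alpha+\beta,\quad S(1,4)=P_5-\beta,\quad qS(3,4)=P_5-\alpha,\quad S(-1,-2)=P_5+\alpha+\beta.$$

For the third formula in Case 2, note that $\alpha-S(1,4)$ and $\beta-qS(3,4)$ both equal $q^4S(4,7)$.

The left sides of (4) and (3) are $\alpha-\omega\beta$ in Cases 1 and 2 respectively. Write the corresponding right side as $\hat\alpha-\omega\hat\beta$ with $\hat\alpha,\hat\beta$ real.

For $\epsilon\in\{1,2\}$ and $n\ge0$, put $z_j=\omega q^{n+\epsilon+j}+\bar\omega q^{2n+\epsilon-j}$ and

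$$Y_n=\sum_{j=0}^n\frac{(q;q)_n}{(q,q^2,\omega q^{n+\epsilon+j},\bar\omega q^{2n+\epsilon-j};q^3)_\infty\prod_{k\ne j}(z_j-z_k)},$$

where $0\le k\le n$. Xia proved [X, Theorem 5.1] that

$$Y_n=\begin{cases}S(2n+1,3n+2),&\epsilon=1,\\ S(2n+1,3n+4)+q^{n+1}S(2n+2,3n+4),&\epsilon=2.\end{cases}$$

(We have rewritten his second formula using (11).) The identities for $P_4$ and $P_5$ are the case $n=0$. Hickerson's identities follow from $n=1,2$.

Let $\Omega=1/(q,q^2,\omega q^{\epsilon+1},\bar\omega q^{\epsilon+2};q^3)_\infty$ and $\delta(z)=(z-\bar z)/(\omega-\bar\omega)$. The definition of $Y_n$ gives

$$q^{\epsilon+1}Y_1=\delta(\Omega),\qquad q^{2\epsilon+4}Y_2=\frac{(1+q)(1+q^\epsilon+q^{2\epsilon})}{1+q+q^2}Y_0-\delta\!\left(\frac{1-\omega q^{\epsilon+1}}{\bar\omega-\omega q}\,\Omega\right).$$

For $\epsilon=1$ (Case 1) we have $\Omega=\hat\alpha-\omega\hat\beta$, and the last fraction is $\omega+q$. Thus

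$$q^2Y_1=-\hat\beta,\qquad q^6Y_2=(1+q)P_4-\hat\alpha-(1-q)\hat\beta.$$

The same equations hold without hats, because $Y_1=S(3,5)$ and $q^5Y_2=S(2,2)-S(2,5)$.

For $\epsilon=2$ (Case 2) we have $\Omega=(1-\bar\omega q)(\hat\alpha-\omega\hat\beta)$, so

$$q^3Y_1=q\hat\alpha-\hat\beta,\qquad q^8Y_2=(1+q^3)(P_5-\hat\alpha)-\hat\beta.$$

These also hold without hats, because (11) gives $q^2Y_1=S(1,1)-S(2,4)$ and $q^4Y_2=S(3,4)-S(4,7)$.

Both linear systems are nonsingular. Hence $(\hat\alpha,\hat\beta)=(\alpha,\beta)$, which proves (3) and (4). ∎

## 4. Proof of Theorem 1

Take $x=1$. By the Rogers–Ramanujan identities, the value in row II is $W$. We also use the triple product expansions

$$J_1G(q)=\sum_{n\in\mathbb Z}(-1)^nq^{n(5n+1)/2},\qquad J_1H(q)=\sum_{n\in\mathbb Z}(-1)^nq^{n(5n+3)/2}.\tag{15}$$

In the first series, the terms with $n\equiv2\pmod3$ sum to $-q^2J_9H(q^9)$, and all other exponents are $\equiv0\pmod 3$. In the second, the terms with $3\mid n$ sum to $J_9G(q^9)$, and all other exponents are $\equiv1\pmod3$. Consequently

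$$(1-\omega)J_9K-\omega J_1W=J_3K_\omega.\tag{16}$$

**Lemma 5.** $\Theta_f(q)=\Theta_f(q^{-1})=W+3J_9K/J_1$.

*Proof.* The first equality is immediate from the definition. For the second, it suffices to treat $f=g$ and $f=h$. Set $(j,\nu)=(1,21/60)$ and $(2,9/60)$ respectively.

The four sums in (10) were evaluated by Rogers; see [Sl, (79), (94), (96), (99)]. They also occur in Andrews' reflection of the Rogers–Ramanujan identities [A]. By the quintuple product identity, the evaluations read

$$\begin{aligned}
J_1\ell_0(g)&=\sum_{n\in\mathbb Z}\big(q^{15n^2+n}-q^{15n^2+11n+2}\big),&
J_1\ell_1(g)&=\sum_{n\in\mathbb Z}\big(q^{15n^2+4n}-q^{15n^2+14n+3}\big),\\
J_1\ell_0(h)&=\sum_{n\in\mathbb Z}\big(q^{15n^2+7n+1}-q^{15n^2+13n+3}\big),&
J_1\ell_1(h)&=\sum_{n\in\mathbb Z}\big(q^{15n^2+2n}-q^{15n^2+8n+1}\big).
\end{aligned}$$

Also,

$$J_3\Theta_f(q)=\ell_0(f)\sum_{m\equiv2\ (6)}q^{(m^2-4)/12}+\ell_1(f)\sum_{m\equiv5\ (6)}q^{(m^2-1)/12}.$$

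Let $\chi_3,\chi_4$ be the nontrivial characters modulo $3$ and $4$. Completing squares gives

$$q^\nu J_1J_3\Theta_f(q)=\sum(-1)^m\chi_3(k)\,q^{(k^2+5m^2)/60},$$

summed over $k\equiv j\pmod5$ and $m\equiv2\pmod3$ with $k+m$ odd. By the symmetry $m\mapsto-m$, we may replace the condition on $m$ by $m\equiv k\pmod3$.

These pairs are exactly $k=(v-5u)/2$, $m=(u+v)/2$, with $u,v$ odd and $v\equiv2j\pmod5$. The summand becomes

$$\chi_4(u)\chi_4(v)\chi_3(u+v)\,q^{u^2/8+v^2/40}.$$

Average over $u\mapsto-u$. Use $\chi_3(v+u)-\chi_3(v-u)=\chi_3(u)(3\cdot\mathbf 1_{3\mid v}-1)$ and Euler's formula $\sum_u\chi_3(u)\chi_4(u)q^{u^2/8}=2q^{1/8}J_3$. The result is

$$q^{\nu-1/8}J_1\Theta_f(q)=\sum_{v\equiv2j\ (5)}\chi_4(v)\,(3\cdot\mathbf 1_{3\mid v}-1)\,q^{v^2/40}.$$

Put $v=-10n-3$ if $j=1$, and $v=-10n-1$ if $j=2$. By (15) and the dissections following it, the right side is $q^{\nu-1/8}(3J_9K+J_1W)$. ∎

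*Proof of (a) and (c).* In Case 1 of §3, take $y=q^{-1}$ and use (12) to write

$$T=P_4(r_1-r_2)=P_4\big(R_f(0,2)+q^2R_f(-2,5)\big),$$

$$U=r_2-r_3=R_f(0,2),\qquad V=r_3=R_f(1,-1).$$

In Case 2, take $y=q$ and write

$$T=P_5r_1=P_5R_f(0,1),\qquad U=r_1+qr_2=qR_f(-2,4),\qquad V=r_3=R_f(1,1).$$

In both cases Proposition 4 becomes

$$\alpha U-\beta V=T,\qquad \beta U+(\alpha+\beta)V=T+W,\qquad(\alpha+\beta)U+\alpha V=\Theta_f(q)-T.$$

The third left side is the sum of the first two. Lemma 5 therefore gives $T=J_9K/J_1$. Since $P_4P_5=J_9/J_1$, this proves (a).

Subtract $\omega$ times the second equation from the first. By (16),

$$(\alpha-\omega\beta)(U-\omega V)=(1-\omega)T-\omega W=J_3K_\omega/J_1.$$

Now (c) follows from (3) and (4). ∎

*Proof of (b).* For $f=A$ we have $W=0$. Lemma 5, (13) and (14) then give Ramanujan's evaluation $K=J_3^2/(J_1J_9)$. So (b) for $f=A$ is (2).

By linearity it remains to treat the solution $f$ with $K=0$ and $W=1$. For this solution $\Theta_f(q)=1$, and we need $\Theta_f(1)$.

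The Casoratian $W_a=A_af_{a+1}-A_{a+1}f_a$ satisfies $W_a=-q^{a+1}W_{a+1}$ and $W_0=1$. Taking $a=-2n-1$ and letting $n\to\infty$ gives

$$\ell_0(A)\ell_1(f)-\ell_1(A)\ell_0(f)=1.$$

Squaring the pentagonal number series and splitting by the parity of the sum of the indices gives

$$J_1^2=\sum_nq^{3n^2}\sum_nq^{3n^2+n}-\sum_nq^{3n^2+3n+1}\sum_nq^{3n^2+2n}.$$

Multiplying these two determinants, we get

$$\Theta_A(1)\Theta_f(q)-\Theta_A(q)\Theta_f(1)=J_1^2/J_3^2.$$

Hence $\Theta_f(1)=3qJ_1J_9^3/J_3^4$, by (13) and (14). At $y=1$, Proposition 4 now reads

$$M\mathbf r=\begin{pmatrix}0\\1\\3qJ_1J_9^3/J_3^4\end{pmatrix},\qquad M=\begin{pmatrix}-P_3&P_1&-P_2\\-P_2&qP_3&P_1\\P_1&qP_2&qP_3\end{pmatrix}.$$

Here $\det M=P_1^3+qP_2^3-q^2P_3^3+3qP_1P_2P_3$ is positive, since $P_1>P_3$.

Put $\vartheta_j=(q^j,q^{9-j};q^9)_\infty$. Then

$$(P_1,P_2,P_3)=\frac{J_9}{J_3}\big(\vartheta_1^{-1},\vartheta_2^{-1},\vartheta_4^{-1}\big),\qquad\vartheta_1\vartheta_2\vartheta_4=\frac{J_1}{J_3}.$$

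The pentagonal series gives $(p;p)_\infty=J_9(\vartheta_4-p\vartheta_2-p^2\vartheta_1)$. Cube this and compare with Jacobi's series $\sum_{n\ge0}(-1)^n(2n+1)p^{n(n+1)/2}$. The exponents congruent to $2$ and to $1$ modulo $3$ yield the classical identities

$$\vartheta_2^2\vartheta_4-\vartheta_1\vartheta_4^2-q\vartheta_1^2\vartheta_2=0,\qquad \vartheta_2\vartheta_4^2-q\vartheta_1^2\vartheta_4+q\vartheta_1\vartheta_2^2=\frac{J_3^3}{J_9^3}.$$

These say that the first two entries of $M\mathbf v$ are $0$ and $J_3^2/J_1^2$. The third is $3qP_1P_2P_3=3qJ_9^3/(J_1J_3^2)$. Therefore $\mathbf r=(J_1^2/J_3^2)\mathbf v$. ∎

## 5. Proof of Theorem 2

The reflections of the fifth identity are written in [UZ] using $(1+q)R_f(0,2)+q^2R_f(-1,5)$. By (12) this equals $R_f(0,2)+q^2R_f(-2,5)$. So Theorem 1(a) gives the four asymmetric conjectures.

Theorem 1(b) reduces the twelve displayed formulas to identities between modular products. We show that they are the expansions of one identity at twelve cusps of $\Gamma_1(45)$.

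Let $q=e^{2\pi i\tau}$ and $B(t)=\{t\}^2-\{t\}+\frac16$. For $0<k<45$ put

$$e_k=(-1)^kq^{45B(k/45)/2}(q^k,q^{45-k};q^{45})_\infty,$$

and extend periodically in $k$, so that $e_{-k}=-e_k$. Yang's formulas for generalized eta functions [Y] give the following two facts.

1. For $\gamma=\left(\begin{smallmatrix}a&b\\c&*\end{smallmatrix}\right)\in\Gamma_0(45)$,
$$e_k(\gamma\tau)=\varepsilon_\gamma\,e^{2\pi i\cdot23abk^2/45}\,e_{ak}(\tau),$$
where $\varepsilon_\gamma^{12}=1$ and $\varepsilon_\gamma$ does not depend on $k$. The factor $(-1)^k$ in our definition absorbs the signs in Yang's formula.
2. At a cusp $a/c$ of $\Gamma_1(45)$ with $d=\gcd(c,45)$, the order of $e_k$ in the local parameter is $\frac d2B(ak/d)$.

Let $t_j$ and $s_j$ be the products of the $e_k$ over the residues $k$ modulo $45$ with $k\equiv j\pmod9$ and $k\equiv j\pmod5$ respectively. For $0<j<9$ and $0<j<5$ respectively,

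$$t_j=(-1)^jq^{9B(j/9)/2}\vartheta_j,\qquad s_j=(-1)^jq^{5B(j/5)/2}(q^j,q^{5-j};q^5)_\infty.$$

For a unit $u$ modulo $45$, define

$$L_u=\frac1{e_{9u}e_{18u}e_{20u}t_{3u}}\sum_{v\in\{u,4u,16u\}}\frac1{e_ve_{8v}e_{13v}},$$

$$C_u=\frac{t_{2u}t_{4u}}{t_ut_{3u}^3e_{18u}}+\frac{t_u}{t_{3u}^3e_{18u}}-\frac{t_u^2t_{2u}t_{4u}}{t_{3u}^2s_u},\qquad\Delta_u=L_u-C_u.$$

**Identification.** Let $u\in\{1,2,4,8,16,32\}$. Substituting the definitions and using Theorem 1(b) gives

$$C_u=-C_{19u}=\sigma_uq^{\nu_u}Z_u,$$

with $\sigma_u$ and $\nu_u$ as in the table below. Likewise, $L_u$ and $-L_{19u}$ are $\sigma_uq^{\nu_u}$ times the first and second expressions for $Z_u$ in Theorem 2.

| $u$ | $\sigma_u$ | $180\nu_u$ | $Z_u$ modulo $q^5$ |
|---|---|---|---|
| 1 | $+$ | 127 | $1+q^2+2q^3+q^4$ |
| 2 | $+$ | 103 | $1+q^2+q^3+q^4$ |
| 4 | $+$ | 7 | $1+q^3$ |
| 8 | $-$ | $-17$ | $1+q+q^2+2q^3+2q^4$ |
| 16 | $+$ | 67 | $1+q^3+q^4$ |
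| 32 | $-$ | 403 | $1+q+q^3+2q^4$ |

The last column needs only the terms $s\le2$ of $R_g$ and $R_h$. Expanding either product expression for $Z_u$ gives the same five coefficients. Thus

$$\Delta_u,\ \Delta_{19u}=O(q^{\nu_u+5}).\tag{17}$$

The twelve residues $u$ and $19u$ represent $(\mathbb Z/45\mathbb Z)^\times/\{\pm1\}$.

**Modularity.** The function $\Delta_1$ is a signed sum of six monomials $\prod e_k^{n_k}$. Their degrees $\sum n_k$ are $-11$ (five times) and $1$, which agree modulo $12$. Their leading exponents are $127/180$ plus $0,1,5,1,2,0$.

The leading exponent of $e_k$ is $k(k-45)/90+15/4$. It follows that $\sum n_kk^2$ is the same modulo $45$ for all six monomials. By fact 1,

$$\Delta_1(\gamma\tau)=(\text{a 180th root of unity})\cdot\Delta_a(\tau)\qquad(\gamma\in\Gamma_0(45)).\tag{18}$$

In particular, $\Delta_1^{180}$ is a modular function for $\Gamma_1(45)$ with no poles in the upper half-plane.

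**Orders at the cusps.** By (17) and (18), the orders of $\Delta_1$ at the twelve cusps with $d=45$ sum to at least

$$2\sum_u(\nu_u+5)=\frac{203}3.$$

At the other 52 cusps, fact 2 gives the following least order among the six monomials.

| $d$ | $\pm a \bmod d$ | number of cusps | least order |
|---|---|---|---|
| 1 | any | 12 | $-11/12$ |
| 3 | 1 | 8 | $-53/12$ |
| 5 | 1 | 6 | $1/60$ |
| 5 | 2 | 6 | $-11/60$ |
| 9 | 1 | 4 | $-17/36$ |
| 9 | 2 | 4 | $-5/36$ |
| 9 | 4 | 4 | $-29/36$ |
| 15 | 1, 4 | 4 | $-53/60$ |
| 15 | 2, 7 | 4 | $-17/60$ |

These bounds sum to $-173/3$. If $\Delta_1$ were nonzero, the divisor of $\Delta_1^{180}$ would have positive degree, which is impossible. So $\Delta_1=0$, and by (18) every $\Delta_a$ vanishes. ∎

## 6. The twisted identities

The following identity is of Rogers–Selberg type. Its kernel was suggested by exchanging the roles of $\omega$ and $q^{1/3}$ in Xia's divided differences. For a parameter $w$, put $c=\omega qw$ and

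$$\kappa_m=\frac{(-1)^mq^{m(m+7)/2}w^m\,(q^{3m+4}w^2,q^{3m+5}w^2;q^3)_\infty}{(q;q)_m\,(cq^m;q)_\infty\,(q^3w,q^{3m+1}w,q^{3m+2}w;q^3)_\infty}.$$

For a Laurent polynomial $\psi(t)$, define

$$\Lambda(\psi)=\sum_{m\ge0}\kappa_m\big(\psi(q^{-m})-\psi(cq^m)\big),\qquad\mu_k=\Lambda(t^k).$$

These series converge locally uniformly away from the poles of their terms, so they are meromorphic in $w$. Note that $\mu_{-k}=-c^{-k}\mu_k$.

**Theorem 6.** As meromorphic functions of $w$,

$$F(\omega w,w^2)=\mu_3,\qquad F(\omega qw,q^3w^2)=\mu_2+\bar\omega qw\mu_1,\qquad F(\omega q^2w,q^3w^2)=-\omega\mu_1-\bar\omega\mu_2.$$

*Proof.* Call the right sides $\phi_1,\phi_2,\phi_3$. Put $z=q^3w$, and let a prime now denote $w\mapsto z$. We have

$$(1-z)\Lambda\big(\psi(qt)(1-t)(1-c/t)(1-qc/t)\big)=z\Lambda'\big(\psi(t)\,t^{-3}(t^3-qz^2)(t^3-q^2z^2)\big).$$

This holds term by term. On the left, the nodes $1,c,qc$ contribute nothing. The contributions of the nodes $q^{-m-1}$ and $cq^{m+2}$ equal those of $q^{-m}$ and $c'q^m$ on the right, by cancellation in $\kappa_m$.

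Put $d_k=\mu_{k+1}-(1+c)\mu_k+c\mu_{k-1}$, so that $d_{-k}=-c^{-k}d_k$. Taking $\psi=t^k$ gives

$$(1-z)q^k(qcd_{k-1}-d_k)=z\big(\mu'_{k+3}-(q+q^2)z^2\mu'_k+q^3z^4\mu'_{k-3}\big).\tag{$E_k$}$$

The left sides of $(E_0)$ and $(E_1)$ coincide. Comparing their right sides and renaming $z$ as $w$, we get

$$\mu_4=(1-w)\mu_3+wc\mu_2+(q+q^2)w^2\mu_1.$$

With this and the definitions,

$$d_1=\bar\omega(\phi_3-\phi_2),\qquad d_2=\phi_1-\phi_2-(c+qw)\phi_3,$$

$$d_3=\omega wd_1-(w+c)d_2-w(1-q^2w)\phi_3.$$

Form the combinations $(E_0)$, $z(E_1)+c'(E_{-1})$ and $z(E_2)+c'^2(E_{-2})$, and divide each by $1-z$. This gives

$$\begin{aligned}
-qd_1&=z\phi_1',\\
q(q-z)d_1-q^3d_2&=\omega qz^2(\phi_2'-\omega z\phi_3'),\\
\omega qz^2d_1+(q^4-q^2z)d_2-q^5d_3&=qz^3(\phi_2'-\omega q\phi_3').
\end{aligned}$$

By the formula for $d_3$, the last left side equals

$$q^3(q+\omega z)d_2+qz(q-z)(\phi_3-\omega d_1).$$

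Eliminate $d_1,d_2$ from it using the first two equations, and cancel $qz(q-z)$. This gives the middle equation below. The first two equations then give the other two:

$$\begin{aligned}
\phi_2-\phi_3&=qc\,\phi_1',\\
\phi_3&=\phi_1'+\omega z\phi_2'+z^2\phi_3',\\
\phi_1-\phi_2-c\phi_3&=q^3w^2(\phi_1'-\omega qz\phi_3').
\end{aligned}\tag{19}$$

The vector $([0,0],[1,3],[2,3])$ at $(X,Y)=(\omega w,w^2)$ satisfies the same system. The first equation is a case of (11). For the others, (11) gives

$$[2,3]-[3,6]=q^3X[4,6]+q^6Y[6,9]=q^3X[4,9]+q^6Y[5,9],$$

$$[0,0]-[1,3]-qX[2,3]=q^3Y[4,6]=q^3Y\big([3,6]-q^4X[5,9]\big).\tag{20}$$

System (19) has the form $\phi(w)=D(w)\phi(q^3w)$, where $D$ is polynomial and every row of $D(0)$ is $(1,0,0)$. Since $I-q^{3n}D(0)$ is invertible for $n\ge1$, a solution holomorphic at $0$ is determined by $\phi(0)$. Both solutions are holomorphic there with value $(1,1,1)$. ∎

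*Proof of (5).* Take $w=1$, $a=p$ and $b=\omega p^2$, so that $ab=c$, $a^3=q$ and $b^3=q^2$. By Theorem 6, the left side of (5) is $\Lambda(\psi)$ for $\psi=t^3+(a+b)t^2+(a^2+b^2)t$. Moreover,

$$\psi(1/u)-\psi(cu)=u^{-3}(1-cu^2)\frac{(1-qu^3)(1-q^2u^3)}{(1-au)(1-bu)}.$$

Hence

$$\Lambda(\psi)=\frac1{J_3}\sum_{m\ge0}\frac{(-1)^mq^{m(m+1)/2}(1-abq^{2m})}{(q;q)_m(abq^m;q)_\infty(1-aq^m)(1-bq^m)}=\frac{J_1}{J_3\,(a,b;q)_\infty}.$$

The last step is Rogers' very-well-poised ${}_6\phi_5$ sum [GR, (II.20)] with parameters $(ab;a,b,d)$, in the limit $d\to\infty$. ∎

*Proof of (6).* We have $\phi_2+c\phi_3=(1-qw)\mu_2$. At $w=q^{-1}$ only $\kappa_0$ has a pole. Letting $w\to q^{-1}$ gives

$$S_\omega(0,1)+\omega S_\omega(1,1)=\frac{1-\omega^2}{(\omega;q)_\infty(q;q^3)_\infty}.$$

Substitute $S_\omega(0,1)=S_\omega(1,1)+\omega qS_\omega(2,4)$ and divide by $1+\omega$. ∎

*Proof of (7).* Let $w\to q^{-2}$, so that $c=\omega/q$. Put

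$$\kappa_m^\circ=\frac{(-1)^mq^{m(m+3)/2}(q^{3m+1};q^3)_\infty}{(q;q)_m(cq^m;q)_\infty(q,q^{3m-1};q^3)_\infty}.$$

Then $\kappa_m\to\kappa_m^\circ$ for $m\ge1$. However $\kappa_0\to2\kappa_0^\circ$, because of the factor $(1-q^4w^2)/(1-q^2w)$. Set

$$\psi(t)=t^3+\Big(\frac{1-\bar\omega}q-1\Big)t^2-\frac{\omega}{q^2}t,\qquad Q(u)=u^{-3}-\frac{\bar\omega}q u^{-2}.$$

Expanding both sides shows that

$$\psi(1/u)-\psi(cu)=Q(u)(1-u)(1-u^3/q^2)+q^2uQ(qu)(1-cu)(1-u^3/q).$$

At $u=q^m$, multiplication by $\kappa_m^\circ$ turns this into $V_m-V_{m+1}$, where

$$V_m=\kappa_m^\circ\,Q(q^m)(1-q^m)(1-q^{3m-2}).$$

Since $V_0=0$ and $V_m\to0$, only the extra copy of the term $m=0$ survives:

$$\Lambda(\psi)=\kappa_0^\circ\big(\psi(1)-\psi(c)\big)=\frac{-\bar\omega}{q\,(q^2;q^3)_\infty(\omega q;q)_\infty}.$$

On the other hand, Theorem 6 and (20) give

$$\Lambda(\psi)=\phi_1-\phi_2-c\phi_3-\frac{\bar\omega}q\phi_2=-\frac{\bar\omega}q\big(S_\omega(-1,-1)-\omega S_\omega(2,2)\big).$$

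By (11), the last bracket is $S_\omega(0,2)-\omega q^2S_\omega(3,5)$. ∎

*Proof of (8).* Apply Proposition 4 with $x=\omega$, $y=1$ and $f=A$. All three base points equal $(\omega,1)$. If $E$ denotes the left side of (5), the rows satisfy

$$\mathrm{III}-p\,\mathrm{II}+\bar\omega p^2\,\mathrm I=E\cdot(1,\ \bar\omega p^2,\ -p).$$

The values in rows I and II are zero. By (13) and (14), the value in row III is $J_1^2/J_3^2$. So the left side of (8) is $J_1^2/(J_3^2E)$, and (5) completes the proof of Theorem 3. ∎

**Remark.** The map $(X,Y)\mapsto(X/Y,X^3/Y^2)$ has order three and permutes the base points in Proposition 4. Modulo $q^{\mathbb Z}\times q^{3\mathbb Z}$, its fixed points are the nine points $(\omega^i,q^j)$ with $0\le i,j\le2$. The identities of Kanade–Russell and Hickerson belong to the three points with $i=0$. Identities (5)–(7) and their conjugates give a product formula at each of the other six.
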